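\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Long time behavior of the extended Ricci flow]{Long time behavior of the extended Ricci flow for inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge and Jiang proved that the extended combinatorial Ricci flow in hyperbolic background geometry converges if the inversive distance $I$ is nonnegative and a nondegenerate metric of zero curvature exists. We remove both assumptions. For every $I>-1$ the curvature converges along every solution, and the radii converge to positive limits whenever Thurston's inequalities hold. Under the usual structure condition, which includes $I\ge0$, the radii always converge in $[0,\infty)$, and the convergence is exponential whenever their limits are positive, even if triangles degenerate. On surfaces of negative Euler characteristic, the flow for zero curvature has a positive limit if and only if Thurston's inequalities hold. Under the same structure condition, the space of nondegenerate metrics is contractible.
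\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $M$ be a closed connected surface with a simplicial triangulation $\mathcal T=\{V,E,F\}$, and let $N=|V|$. For circle patterns on $(M,\mathcal T)$ with non-obtuse intersection angles, Thurston \cite{T} characterized the existence of a zero curvature metric by finitely many linear inequalities. Chow and Luo \cite{CL} showed that the same inequalities govern the convergence of the combinatorial Ricci flow, and asked what the flow does when they fail.

Bowers and Stephenson \cite{BS} allowed adjacent circles to be disjoint, replacing the intersection angle by the inversive distance. Triangles may then degenerate. Rigidity for nonnegative inversive distance is due to Guo \cite{Guo} and Luo \cite{Luo}. Luo's proof extends the angles by constants across the degenerate triangles, following \cite{BPS}. Ge and Jiang \cite{GJ1,GJ2} used this extension to continue the Ricci flow for all time. This paper studies their flow in hyperbolic background geometry.

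\subsection{Inversive distance circle packings and the extended flow}
Fix $I:E\to(-1,\infty)$. A \emph{metric} is a vector of radii $r\in\R^N_{>0}$. It defines positive edge lengths by
\[
\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j .
\]
A face is \emph{nondegenerate} if its lengths satisfy the strict triangle inequalities. Let $\Omega$ be the set of metrics for which all faces are nondegenerate. Let $\Lambda(x)$ equal $\pi$ for $x\le-1$, $\arccos x$ for $|x|\le1$, and $0$ for $x\ge1$. The angle of $T=\{ijk\}$ at $i$ and the curvature at $i$ are
\[
\theta_i^T=\Lambda(q_i),\qquad q_i=\frac{\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}}{\sinh l_{ij}\sinh l_{ik}},\qquad K_i=2\pi-\sum_{T\ni i}\theta_i^T .
\]
These are the extended quantities written $\tilde\theta,\widetilde K$ in \cite{GJ2}. A degenerate face has angles $\pi,0,0$. Throughout, $\bar K\in(-\infty,2\pi)^N$ is a prescribed curvature and $u_i=\ln\tanh(r_i/2)$. The \emph{extended flow} is
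\begin{equation}\label{flow}
u_i'(t)=\bar K_i-K_i,\qquad u(0)\in\R^N_{<0}.
\end{equation}

For $A\subset V$ write $x(A)=\sum_{i\in A}x_i$. Let $F_A$ be the subcomplex spanned by $A$. Let $Lk(A)$ be the set of pairs $(e,i)$ such that $i\in A$, the edge $e$ has no endpoint in $A$, and $e$ and $i$ span a face. Put
\[
h(A)=\bar K(A)+\sum_{(e,i)\in Lk(A)}\big(\pi-\Lambda(I_e)\big)-2\pi\chi(F_A),\qquad h(\emptyset)=0 .
\]
\emph{Thurston's inequalities} state that $h(A)>0$ for all nonempty $A\subset V$. The \emph{structure condition} of Zhou \cite{Z} and Xu \cite{X1} is
\begin{equation}\label{SC}
\gamma_i:=I_{jk}+I_{ij}I_{ik}\ge0\quad\text{at each vertex $i$ of each face $\{ijk\}$}.
\end{equation}
It holds whenever $I\geq0$.

The main theorem of \cite{GJ2} says that if $I\ge0$ and $\bar K=K(r^*)$ for some $r^*\in\Omega$, then the flow converges exponentially fast to $r^*$. Xu \cite{X1,X3} extended rigidity and this convergence theorem to \eqref{SC}, still assuming that $r^*\in\Omega$ exists. For $I\le1$ satisfying \eqref{SC} no face degenerates, and Ge, Hua and Zhou \cite{GHZ} characterized convergence by Thurston's inequalities. Takatsu \cite{Tak} treated the borderline case $\min_{A\neq\emptyset}h(A)=0$ for $0\le I\le1$ and $\bar K=0$; see \cite{HLTZZ} for a borderline result on total geodesic curvatures. For $I>1$, Bobenko and Lutz \cite{BL} and Zhu \cite{Zhu} obtain nondegenerate solutions by changing the triangulation. Here $\mathcal T$ and $I$ stay fixed.

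\subsection{Main results}
The first theorem covers the whole range of inversive distances. The flow then need not have a convex potential.

\begin{theorem}[All inversive distances]\label{thmA}
Let $I>-1$. Every solution of \eqref{flow} exists for all $t\ge0$, and for each solution there is $v\in\R^N_{\ge0}$ such that
\[
K(r(t))\to\bar K+v,\qquad u(t)=-tv+o(\sqrt t\,)\qquad(t\to\infty).
\]
Put $S=\{i: v_i>0\}$.
\begin{enumerate}
\item $K(r(t))\to\bar K$ for every solution if and only if $h(A)\ge0$ for all $A\subset V$.
\item If Thurston's inequalities hold, then every solution converges to a metric in $\R^N_{>0}$ with curvature $\bar K$.
\item If $h(A)\ne h(S)$ for all $A\supsetneq S$, then $r(t)$ converges in $[0,\infty)^N$, and its limit vanishes exactly on $S$. This applies to every solution when $\bar K$ lies outside a finite union of hyperplanes.
\end{enumerate}
\end{theorem}

Under the structure condition there are no exceptional cases.

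\begin{theorem}[Unconditional convergence]\label{thmB}
Assume \eqref{SC}. For each initial value the solution of \eqref{flow} is unique, and the following hold.
\begin{enumerate}
\item The vector $v$ is the point of least norm in
$\mathcal P=\{x\in\R^N: x(A)\ge-h(A)\ \text{for all }A\subset V\}$, and $S$ is the smallest set minimizing $h$.
\item All angles converge, and $r(t)$ converges to some $r^\infty\in[0,\infty)^N$. The limit angles and the zero set of $r^\infty$ do not depend on the initial value.
\item We have $r^\infty\in\R^N_{>0}$ if and only if $\bar K\in K(\R^N_{>0})$. In that case $r(t)\to r^\infty$ exponentially fast, whether or not $r^\infty\in\Omega$.
\end{enumerate}
\end{theorem}

This contains the theorem of Ge and Jiang, because a metric in $\Omega$ is the only metric with its curvature (see Section \ref{sec:convex}). For $0\le I\le1$ it answers the convergence part of the question of Chow and Luo in hyperbolic background geometry. For zero curvature, the existence assumption can be replaced by an exact combinatorial criterion.

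\begin{theorem}[Zero curvature]\label{thmC}
Assume \eqref{SC}, $\chi(M)<0$ and $\bar K=0$. The following are equivalent.
\begin{enumerate}
\item Some solution of \eqref{flow} converges in $\R^N_{>0}$.
\item Every solution converges exponentially fast in $\R^N_{>0}$.
\item There is $r\in\R^N_{>0}$ with $K(r)=0$.
\item $\sum_{(e,i)\in Lk(A)}(\pi-\Lambda(I_e))>2\pi\chi(F_A)$ for all nonempty $A\subset V$.
\end{enumerate}
They hold on every triangulation if $I>1/2$.
\end{theorem}

The constant $1/2$ is sharp, since (4) fails for $I\equiv1/2$ at a vertex of degree three. Example \ref{ex1} shows that the limit can be degenerate and can depend on the initial value, so the hypothesis of \cite{GJ2} is strictly stronger than (4). Example \ref{ex2} shows that the convergence theorem of \cite{GJ2}, in its original form, fails for $I\ge-\epsilon$ however small $\epsilon>0$ is. Finally, Ge and Jiang asked whether $\Omega$ is nonempty, connected and simply connected \cite[Section 5]{GJ2}.

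\begin{theorem}\label{thmD}
Under \eqref{SC}, $\Omega$ is nonempty and contractible.
\end{theorem}

Section \ref{sec:basic} shows that the Ricci potential is within a bounded distance of an explicit piecewise linear function. Sections \ref{sec:all} and \ref{sec:convex} prove Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec:deg} contains the proofs of Theorems \ref{thmC} and \ref{thmD} and the examples. Section \ref{sec:q} states what remains open.

\section{Basic properties of the flow}\label{sec:basic}
The letters $c,C$ denote positive constants. In this section they depend only on $\mathcal T,I,\bar K$. We regard functions of $r$ as functions of $u$, and write
\[
y_i=\tanh r_i=1/\cosh u_i,\qquad X=K-\bar K .
\]
Thus $e^{u_i}\le y_i\le2e^{u_i}$, and $X$ is bounded.

\subsection{Generalized triangles}
Substituting the lengths in $q_i$ gives $q_i=n_i/(m_{ij}m_{ik})$, where
\begin{align*}
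n_i&=y_i^2+I_{ij}y_iy_j+I_{ik}y_iy_k-I_{jk}y_jy_k+\gamma_iy_i^2y_jy_k,\\
m_{ij}^2&=y_i^2+y_j^2+2I_{ij}y_iy_j+(I_{ij}^2-1)y_i^2y_j^2\\
&=(y_i-y_j)^2+(1+I_{ij})y_iy_j\big(2+(I_{ij}-1)y_iy_j\big).
\end{align*}
Since $I_{ij}>-1$, the last line shows that
\begin{equation}\label{mcomp}
c\max(y_i,y_j)\le m_{ij}\le C\max(y_i,y_j)\quad\text{on }[0,1]^2 .
\end{equation}
In particular, $q_i$ extends analytically to the points with $y_i\in(0,1]$ and $y_j,y_k\in[0,1]$. We use this extension when radii vanish.

\begin{lemma}\label{lem:face}
Let $I>-1$ and let $\{123\}$ be a face.
\begin{enumerate}
\item The angles are uniformly $\frac12$-H\"older continuous in $u\in\R^3_{<0}$.
\item $\theta_1\to0$ as $u_1\to0$, uniformly in $u_2,u_3$.
\item If $u_1\le u_2\le u_3$, then
\begin{gather*}
|\theta_1-\pi+\Lambda(I_{23})|\le Ce^{(u_1-u_2)/2},\qquad |\theta_1+\theta_2-\pi|\le Ce^{(u_2-u_3)/2},\\
|\theta_1+\theta_2+\theta_3-\pi|\le Ce^{u_3/2}.
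\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Lambda$ is $\frac12$-H\"older and satisfies $\Lambda(-x)=\pi-\Lambda(x)$.

(1) By \eqref{mcomp}, each monomial of $n_i$ is $O(m_{ij}m_{ik})$ and each monomial of $m_{ij}^2$ is $O(m_{ij}^2)$. So $q_i$ has bounded derivatives in the variables $\ln y$. Also $|d\ln y_i/du_i|\le1$.

(2) The function $q_1$ is continuous on $[\frac12,1]\times[0,1]^2$. At $y_1=1$ we have $m_{1j}=1+I_{1j}y_j$ and $n_1=m_{12}m_{13}$, so $q_1=1$.

(3) With $\eta=y_1/y_2$ we have $n_1=y_2y_3(-I_{23}+O(\eta))$ and $m_{1j}=y_j(1+O(\eta))$ for $j=2,3$. By \eqref{mcomp}, $q_1=-I_{23}+O(\eta)$, which gives the first estimate. With $\eta=y_2/y_3$ instead,
\[
n_1=y_3\big(I_{13}y_1-I_{23}y_2+O(\eta y_2)\big),\qquad n_2=y_3\big(I_{23}y_2-I_{13}y_1+O(\eta y_2)\big),
\]
and $m_{j3}=y_3(1+O(\eta))$ for $j=1,2$. By \eqref{mcomp}, $q_1+q_2=O(\eta)$, which gives the second. Finally, $\pi-\theta_1-\theta_2-\theta_3$ is the area of the face, or $0$ if the face is degenerate. For $u_3\le-1$ all sides are $O(e^{u_3})$, and the third estimate follows.
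\end{proof}

\begin{proposition}\label{prop:exist}
Solutions of \eqref{flow} exist and extend to $[0,\infty)$. For each solution there is $\delta>0$ such that $u_i(t)\le-\delta$ for all $i$ and $t$.
\end{proposition}

\begin{proof}
We argue as in \cite{GJ2}. Local solutions exist by Peano's theorem. By Lemma \ref{lem:face}(2) and $\bar K_i<2\pi$, there is $\delta_0>0$ such that $u_i'<0$ whenever $u_i\ge-\delta_0$. So $u_i(t)\le\max(u_i(0),-\delta_0)$. Since $|u'|\le C$, a solution cannot leave all compact subsets of $\R^N_{<0}$ in finite time.
\end{proof}

\subsection{The combinatorial Ricci potential}
Write $\theta^T$ for the vector of the three angles of $T$. We use the following result, due to Guo \cite{Guo} for $I\ge0$ and to Xu in general.

\begin{lemma}[{\cite[Section 3]{X1}}]\label{lem:xu}
Under \eqref{SC}, the Jacobian of $\theta^T$ with respect to $(u_i,u_j,u_k)$ is negative definite wherever $T=\{ijk\}$ is nondegenerate.
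\end{lemma}

The next lemma is known under \eqref{SC} \cite{Luo,X1}. We need its first part for all $I$.

\begin{lemma}\label{lem:W}
For $I>-1$ there is $W_T\in C^1(\R^3_{<0})$ with $\nabla W_T=\theta^T$. Under \eqref{SC}, $W_T$ is concave.
\end{lemma}

\begin{proof}
Put $c_{ij}=\cosh l_{ij}$ and $J=\sinh l_{ij}\sinh l_{ik}\sin\theta_i$. By the sine law, $J$ is symmetric in $i,j,k$. Where $T$ is nondegenerate, the cosine law and the identity
$\partial l_{ij}/\partial u_j=(c_{ij}\cosh r_j-\cosh r_i)/\sinh l_{ij}$ give
\[
J\sinh^2l_{ij}\,\frac{\partial\theta_i}{\partial u_j}=(c_{ij}c_{jk}-c_{ik})\cosh r_i+(c_{ij}c_{ik}-c_{jk})\cosh r_j-\sinh^2l_{ij}\cosh r_k .
\]
This is symmetric in $i$ and $j$. In the interior of the degenerate set the angles are locally constant. The degenerate set is semialgebraic in $y$, so its boundary is a null set. Hence the Jacobian of $\theta^T$ is symmetric almost everywhere.

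Each $\cos\theta_i$ is continuous and semialgebraic in $y$. So on lines parallel to the axes, $\theta_i$ is piecewise $C^1$ and monotone, with a bounded number of pieces. It is therefore absolutely continuous on these lines, with bounded total variation. Thus $\theta_i\in W^{1,1}_{\rm loc}$, and the distributional Jacobian equals the pointwise one. It is symmetric, and under \eqref{SC} it is negative semidefinite. Both claims follow by mollification.
\end{proof}

The flow is thus $u'=-\nabla\cE$, where
\[
\cE(u)=\sum_i(2\pi-\bar K_i)u_i-\sum_TW_T(u),\qquad \nabla\cE=X .
\]
For $T=\{ijk\}$, let $\phi_T(A)$ be $0$ if $A\cap T=\emptyset$, be $\pi-\Lambda(I_{jk})$ if $A\cap T=\{i\}$, and be $\pi$ if $|A\cap T|\ge2$. Let $f_p$ count the faces with exactly $p$ vertices in $A$. Then $f_1=|Lk(A)|$, and $F_A$ has $(f_2+3f_3)/2$ edges. Hence
\begin{equation}\label{count}
2\chi(F_A)=2|A|-f_2-f_3,\qquad h(A)=\bar K(A)-2\pi|A|+\sum_T\phi_T(A).
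\end{equation}
For $A\neq\emptyset$ define the \emph{gap}
\[
g_A(u)=\min\big(\{0\}\cup\{u_j:j\notin A\}\big)-\max_{i\in A}u_i .
\]
Define also $H(u)=\int_0^\infty h(\{i:u_i<-s\})\,ds$. This is the Lov\'asz extension of $h$ evaluated at $-u$; it is piecewise linear, Lipschitz and positively homogeneous.

\begin{proposition}\label{prop:H}
For all $u\in\R^N_{<0}$ and all nonempty $A\subset V$,
\begin{gather}
|X(A)+h(A)|\le Ce^{-g_A(u)/2},\label{gap}\\
|\cE(u)-H(u)|\le C,\qquad |u\cdot X(u)-\cE(u)|\le C.\label{virial}
\end{gather}
\end{proposition}

\begin{proof}
Estimate \eqref{gap} is trivial for $g_A<0$. Otherwise, sum Lemma \ref{lem:face}(3) over the faces and use \eqref{count}.

For \eqref{virial}, suppose $u_1\le\dots\le u_N$. Put $A_k=\{1,\dots,k\}$ and $g_k=g_{A_k}(u)\geq0$. Then $u=-\sum g_k\one_{A_k}$ and $H=\sum g_kh(A_k)$. In the coordinates $g_k$,
\[
\partial\cE/\partial g_k=-X(A_k)=h(A_k)+O(e^{-g_k/2}).
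\]
Integrating one coordinate at a time from $u=-\one_V$ gives $\cE=H+O(1)$. Also $u\cdot X=-\sum g_kX(A_k)=H+O(1)$, since $ge^{-g/2}$ is bounded for $g\ge0$.
\end{proof}

\section{The extended flow for all inversive distances}\label{sec:all}
Let $I>-1$ and fix a solution $u(t)$. From now on, constants may depend on the solution.

\subsection{The asymptotic velocity}

\begin{lemma}\label{lem:vel}
The limit $v=-\lim u(t)/t\in\R^N_{\ge0}$ exists, and
\begin{equation}\label{tight}
v(A)=-h(A)\quad\text{for }A=\{i:v_i>s\},\ s\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge1$, both $p=u/t$ and $L=\frac12|p|^2+\cE(u)/t$ are bounded. We have $p'=-(X+p)/t$, and by \eqref{virial},
\[
L'=-\frac{p\cdot X+|p|^2+|X|^2}{t}-\frac{\cE}{t^2}=-\frac{|X+p|^2}{t}+O(t^{-2}).
\]
So $\int_1^\infty|X+p|^2\,dt/t<\infty$.

Let $p(t_n)\to p^*$ with $t_n\to\infty$. By the Cauchy--Schwarz inequality, $p\to p^*$ uniformly on $[t_n,2t_n]$. Choose $t_n'$ in these intervals with $(X+p)(t_n')\to0$. If $A=\{i:p_i^*<-s\}$ is nonempty and $s\geq 0$, then $g_A(u(t_n'))\to\infty$. Hence \eqref{gap} gives $p^*(A)=h(A)$.

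Applying this to consecutive sublevel sets, we see that each nonzero coordinate of $p^*$ has the form $(h(A')-h(A))/|A'\setminus A|$ with $A\subsetneq A'$. So the cluster set of $p(t)$ is finite. It is also connected, so it is a single point.
\end{proof}

Put $Y=X-v$, $w=u+tv$ and $\cG(u)=\cE(u)-v\cdot u$. Then $w'=-Y$ and $\nabla\cG=Y$.

\begin{lemma}\label{lem:L2}
Along the solution, $\cG$ is bounded, $\int_0^\infty|Y|^2dt<\infty$, $Y\to0$ and $w=o(\sqrt t\,)$. Moreover $|Y|\,(1+|w|)\to0$ along some sequence $t_n\to\infty$.
\end{lemma}

\begin{proof}
The gaps of the nonempty sets in \eqref{tight} grow linearly in $t$. By \eqref{gap} and \eqref{tight},
\[
v\cdot Y=\int_0^\infty Y(\{i:v_i>s\})\,ds=O(e^{-ct}).
\]
Put $\Gamma(t)=\int_0^t|Y|^2$. Since $\frac{d}{dt}\cG=-|Y|^2-v\cdot Y$, we have $\cG=-\Gamma+O(1)$. By \eqref{virial},
\[
w\cdot Y=u\cdot X-u\cdot v+t\,v\cdot Y=\cG+O(1).
\]
Hence $w\cdot w'\ge\Gamma-C_0$ for some constant $C_0$.

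Suppose that $\Gamma(t_0)>C_0$. For $t\ge t_0$ we have $w\neq0$, and $R=(\Gamma-C_0)/|w|$ satisfies $0<R\le|w|'\le|Y|$. Therefore
\[
R'=\frac{|Y|^2-R\,|w|'}{|w|}\ge0 .
\]
So $|w|'\ge R(t_0)>0$ for $t\ge t_0$, which contradicts $w=o(t)$. Thus $\Gamma\le C_0$, and $\cG$ is bounded.

By Lemma \ref{lem:face}(1), $Y$ is uniformly continuous in $t$, so $Y\to0$. The bound $|w(t)|\le|w(t_1)|+\sqrt t\,\|Y\|_{L^2(t_1,\infty)}$ for $t>t_1$ gives $w=o(\sqrt t\,)$. The last claim follows from $\liminf t|Y|^2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
The asymptotic formulas follow from Lemma \ref{lem:L2}.

(1) By \eqref{tight}, $h(S)=-v(V)$. So $h\ge0$ forces $v=0$. Conversely, suppose a solution has $v=0$. Then $u\cdot X\to0$ along the sequence in Lemma \ref{lem:L2}. Since $\cE$ is nonincreasing along the flow, \eqref{virial} gives $\cE(u(0))\ge-C$, with $C$ independent of the solution. If $h(A)<0$, then for any fixed $u^0$,
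\begin{equation}\label{escape}
\cE(u^0-s\one_A)=sh(A)+O(1)\to-\infty\qquad(s\to\infty).
\end{equation}
So for large $s$, the solutions starting at $u^0-s\one_A$ have $v\ne0$.

(3) The radii in $S$ tend to zero exponentially fast. Let $B=V\setminus S$. We first show that $u_B$ is bounded. Otherwise there are times $t_n\to\infty$ and a set $A\supsetneq S$ such that $u_j(t_n)\to-\infty$ for $j\in A$, while the other coordinates stay bounded. Then \eqref{gap} gives $-h(A)=v(A)=v(S)=-h(S)$, contrary to the hypothesis.

So $u_B(t)$ stays in the interior of a compact box $\Pi\subset\R^B_{<0}$. Let $X^B(u_B)$ be obtained from $(X_i)_{i\in B}$ by setting $y_j=0$ for $j\in S$. It is a locally uniform limit of gradients, so $X^B=\nabla\cE_B$ for a $C^1$ function $\cE_B$. For $i\in B$ the functions $q_i$ are Lipschitz in $y$ on the region concerned, by \eqref{mcomp}. Hence for some $a>0$,
\[
u_B'=-\nabla\cE_B(u_B)+O(\sigma),\qquad \sigma=e^{-at}.
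\]

We use two results from tame geometry.
\begin{itemize}
\item Parameter integrals of globally subanalytic functions are polynomials in globally subanalytic functions and their logarithms \cite[Theorem 1.3]{CM}. So they are definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM}.
\item Let $f>0$ be $C^1$ on a bounded open set and definable in an o-minimal structure. Then there are $\rho>0$ and an increasing $C^1$ function $\Psi:(0,\rho)\to(0,\infty)$ such that $\Psi'(f)|\nabla f|\ge1$ wherever $f<\rho$ \cite[Theorem 1]{Ku}.
\end{itemize}
The map $X^B|_\Pi$ is globally subanalytic. Integrating it along segments shows that $\cE_B|_\Pi$ is definable.

As is usual for perturbed gradient systems, we treat $\sigma$ as a further variable. Put $\zeta=(u_B,\sigma)$ and $\Phi(\zeta)=\cE_B(u_B)+C_1\sigma^2$. For $C_1$ large,
\[
\frac{d}{dt}\Phi\le-\tfrac12\big(|\nabla\cE_B|^2+\sigma^2\big)\le-c\,|\nabla\Phi|\,|\zeta'| .
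\]
So $\Phi$ decreases strictly to a limit $\Phi_\infty$. Apply the second result to $\Phi-\Phi_\infty$ on the part of $\operatorname{int}\Pi\times(-2,2)$ where it is positive. For large $t$ we get $\frac{d}{dt}\Psi(\Phi-\Phi_\infty)\le-c|\zeta'|$. Thus $\zeta$ has finite length, and $u_B$ converges in $\Pi$.

For $A\supsetneq S$, the equation $h(A)=h(S)$ defines a hyperplane in the variable $\bar K$. This proves the last sentence of (3).

(2) By (1), $S=\emptyset$, so (3) applies. The limit has curvature $\bar K$ by continuity.\qed

\section{Convergence under the structure condition}\label{sec:convex}
In this section we assume \eqref{SC}, so $\cE$ is convex. For two solutions,
\begin{equation}\label{contract}
\tfrac{d}{dt}|u-\hat u|^2=-2\big(X(u)-X(\hat u)\big)\cdot(u-\hat u)\le0 .
\end{equation}
This gives uniqueness, an argument already used in \cite{GH,X3}. By Lemmas \ref{lem:xu} and \ref{lem:W}, if $T$ is nondegenerate at $u$, then
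\begin{equation}\label{strict}
\big(\theta^T(\hat u)-\theta^T(u)\big)\cdot(\hat u-u)|_T<0\quad\text{unless }\hat u|_T=u|_T .
\end{equation}
Summing over the faces recovers the known fact that a metric in $\Omega$ is the only metric with its curvature.

\subsection{Degenerate faces}
The description of the degenerate set of one face by a quadratic inequality is due to Xu \cite{X2}. We need an additional contraction property, so we give the proof. Put $z_i=\ln y_i$. If $\theta_b^T=\pi$, we call $b$ the \emph{middle vertex} of $T$.

\begin{lemma}\label{lem:psi}
Let $T=\{abc\}$. If $I_{ac}\le1$, then $\theta_b<\pi$ everywhere. If $I_{ac}>1$, then there is an analytic function $\psi$ on $\R^2_{<0}$ such that
\[
\theta_b=\pi\iff z_b\le\psi(z_a,z_c),\qquad \partial_a\psi>0,\quad\partial_c\psi>0,\quad\partial_a\psi+\partial_c\psi<1 .
\]
Near a point where $z_b=\psi(z_a,z_c)$, we have $(\pi-\theta_b)^2\ge c\,(z_b-\psi)_+$.
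\end{lemma}

\begin{proof}
Put $\kappa_i=1/y_i$ and $\beta=I_{ab}^2+I_{bc}^2+I_{ac}^2+2I_{ab}I_{bc}I_{ac}-1$. Expanding the determinant of the matrix $(\cosh l_{ij})$, with $l_{ii}=0$, gives
\[
(1-q_b^2)\sinh^2l_{ab}\sinh^2l_{bc}=Q\prod_{i\in T}\sinh^2r_i,\qquad
Q=\beta+\sum_{i\in T}\big[(1-I_{jk}^2)\kappa_i^2+2\gamma_i\kappa_j\kappa_k\big],
\]
where $\{i,j,k\}=T$. So $T$ is nondegenerate exactly when $Q>0$.

Fix $\kappa_a,\kappa_c$. By concavity, $\theta_b$ is nondecreasing in $\kappa_b$, and it tends to $0$ as $\kappa_b\to1$. Hence $\{\theta_b=\pi\}$ is either empty or a half line $\{\kappa_b\ge f\}$ with $f>1$. In the second case $Q\le0$ on the half line, and $Q>0$ just to the left of $f$. This is impossible if $I_{ac}\le1$, because $Q$ is then nondecreasing in $\kappa_b$.

Let $I_{ac}>1$. As $r_b\to0$, we have $l_{ab}+l_{bc}\to r_a+r_c<l_{ac}$. So the half line is nonempty, and $f$ is the larger root of $Q$:
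\[
f=\frac{\gamma_c\kappa_a+\gamma_a\kappa_c+\sqrt\Delta}{I_{ac}^2-1},\qquad \Delta=\beta\big(\kappa_a^2+\kappa_c^2+2I_{ac}\kappa_a\kappa_c+I_{ac}^2-1\big).
\]
Here $\beta>0$. This is clear if $I_{ab},I_{bc}\ge0$. If, say, $I_{bc}<0$, use $\beta=\gamma_c^2+(I_{ac}^2-1)(1-I_{bc}^2)$. Therefore both partial derivatives of $f$ are positive, and
\[
\kappa_a\frac{\partial f}{\partial\kappa_a}+\kappa_c\frac{\partial f}{\partial\kappa_c}=f-\frac{\beta}{\sqrt\Delta}<f .
\]
Take $\psi=-\ln f$. The last claim holds because the root is simple and $\sin^2\theta_b=1-q_b^2$ where $Q>0$.
\end{proof}

\subsection{The limit curvature and the limit angles}
By concavity, $\sum_{i\in A\cap T}\theta_i^T(u-s\one_A)$ is nondecreasing in $s$. By Lemma \ref{lem:face}(3) it tends to $\phi_T(A)$. Hence, using \eqref{strict},
\begin{equation}\label{facebound}
\sum_{i\in A\cap T}\theta_i^T\le\phi_T(A),\quad\text{strictly if $T$ is nondegenerate and meets $A$.}
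\end{equation}
By \eqref{count}, $X(u)\in\mathcal P$ for all $u$. So $v\in\mathcal P$. For $x\in\mathcal P$, \eqref{tight} gives
\begin{equation}\label{proj}
x\cdot v=\int_0^\infty x(\{i:v_i>s\})\,ds\ge\int_0^\infty v(\{i:v_i>s\})\,ds=|v|^2 .
\end{equation}
So $v$ is the point of least norm in $\mathcal P$. Also $-h(A)\le v(A)\le v(V)=-h(S)$, and equality forces $A\supset S$. This proves Theorem \ref{thmB}(1). The least norm property is an instance of a general fact about convex gradient flows; see \cite{HS} and the references there.

Define
\[
D_T(p,q)=W_T(q)+\theta^T(q)\cdot(p-q)-W_T(p)\ge0 .
\]

\begin{lemma}\label{lem:breg}
For $p,q\in(-\infty,-\delta]^3$ we have $D_T(p,q)\ge c\,|\theta^T(p)-\theta^T(q)|^3$, where $c$ depends only on $I$ and $\delta$.
\end{lemma}

\begin{proof}
The gradient of $D_T(\cdot,q)$ at $p$ is $\xi=\theta^T(q)-\theta^T(p)$, which we may assume nonzero. For $0<\eta<\delta$, Lemma \ref{lem:face}(1) gives
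\[
0\le D_T(p-\eta\xi/|\xi|,q)\le D_T(p,q)-\eta|\xi|+C\eta^{3/2}.
\]
Since $\xi$ is bounded, we may take $\eta$ to be a small fixed multiple of $|\xi|^2$.
\end{proof}

\begin{proposition}\label{prop:angles}
Each angle $\theta_i^T$ converges along the flow to a limit $\alpha_i^T$ independent of the initial value.
\end{proposition}

\begin{proof}
By \eqref{proj}, $v\cdot\nabla\cG\ge0$ everywhere. So $\cG(u(t))$ is nonincreasing, and $\cG(x-tv)\le\cG(x)$ for all $x\in\R^N_{<0}$ and $t\geq0$. By convexity,
\[
\cG(u(t))\le\cG(x-tv)+Y\cdot(w-x)\le\cG(x)+Y\cdot(w-x).
\]
Lemma \ref{lem:L2} now shows that $\cG(u(t))\to\inf\cG>-\infty$.

Take two solutions, possibly equal, and two sequences of times tending to infinity. Let $u^n,\hat u^n$ be the corresponding points and $m^n$ their midpoints. Then
\[
\sum_T\big[D_T(u^n,m^n)+D_T(\hat u^n,m^n)\big]=\cG(u^n)+\cG(\hat u^n)-2\cG(m^n)\to0 .
\]
By Proposition \ref{prop:exist} and Lemma \ref{lem:breg}, $\theta^T(u^n)-\theta^T(\hat u^n)\to0$ for every face.
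\end{proof}

\subsection{Convergence of the radii}
We finish the proof of Theorem \ref{thmB}(2). The radii are bounded above. Let $V^+$ be the set of vertices with $\limsup r_i(t)>0$. All other radii tend to zero, and $V^+$ is independent of the solution by \eqref{contract}. Let $V^0\subset V^+$ consist of the vertices at which every limit angle is $0$ or $\pi$.

\emph{Step 1: vertices of $V^+\setminus V^0$.} Let $i\in V^+$ and $\alpha_i^T\in(0,\pi)$. Choose a cluster point $r^*$ of $r(t)$ with $r_i^*>0$. The function $q_i$ is continuous there, so $|q_i(r^*)|<1$. Thus the lengths of $T$ at $r^*$ form a nondegenerate hyperbolic triangle, whose angles are $\alpha^T$. The angles of a hyperbolic triangle determine its sides continuously. So the three lengths of $T$ converge to positive limits.

It follows that a cluster point of $r(t)|_T$ has at most one zero coordinate. If $r_j=0$, then the other two radii are the lengths of the edges at $j$, so there are at most three such points. By \eqref{strict}, at most one cluster point has no zero coordinate. The cluster set is finite and connected, so $r(t)|_T$ converges.

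\emph{Step 2: a barrier on $V^0$.} Assume $V^0\ne\emptyset$. For $i\in V^+$ put $\bar z_i=\limsup z_i(t)\in(-\infty,0)$ and $d_i(t)=\bar z_i-z_i(t)$. For $b\in V^0$ we have $v_b=0$, so
\begin{equation}\label{ub}
u_b'=\sum_{T\ni b}(\theta_b^T-\alpha_b^T).
\end{equation}
Since $\bar K_b<2\pi$, some $\alpha_b^T$ equals $\pi$.

Let $T=\{abc\}$ be any face with $b\in V^0$ and $\alpha_b^T=\pi$. Choose a cluster point $r^*$ with $z_b^*=\bar z_b$. At this point $l_{ac}\ge l_{ab}+l_{bc}$. If $r_a^*=0$, this reads $r_c^*\ge r_b^*+l_{bc}$. That is false if $r_c^*=0$, and it is false if $r_c^*>0$ because then $l_{bc}>|r_b^*-r_c^*|$. So $r_a^*>0$, and likewise $r_c^*>0$. Hence $a,c\in V^+$, and Lemma \ref{lem:psi} gives
\[
\bar z_b\le\psi_T(z_a^*,z_c^*)\le\psi_T(\bar z_a,\bar z_c).
\]
For $\lambda>0$, let $\mu(\lambda)$ be the maximum of $\psi_T(\bar z_a,\bar z_c)-\psi_T(\bar z_a-\lambda,\bar z_c-\lambda)$ over these faces. Then $\mu$ is continuous and $0<\mu(\lambda)<\lambda$. Put $d=\max_{V^+}d_i$. We claim that for $b\in V^0$,
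\begin{equation}\label{barrier}
d(t)\le\lambda\ \text{ and }\ d_b(t)\ge\mu(\lambda)\quad\Longrightarrow\quad d_b'(t)\le0 .
\end{equation}
Indeed, each face with $\alpha_b^T=\pi$ then satisfies
\[
z_b\le\bar z_b-\mu(\lambda)\le\psi_T(\bar z_a-\lambda,\bar z_c-\lambda)\le\psi_T(z_a,z_c).
\]
So $\theta_b^T=\pi$ for these faces, and every term of \eqref{ub} is nonnegative.

\emph{Step 3: conclusion.} By Step 1, $d_i\to0$ on $V^+\setminus V^0$. Choose $t_0$ after which these $d_i$ are less than $1$, and choose $\lambda>\max(1,d(t_0))$. Suppose $d$ reaches $\lambda$ at a first time $t_1>t_0$. Then $d_b(t_1)=\lambda$ for some $b\in V^0$. By \eqref{barrier}, $d_b$ is nonincreasing just before $t_1$, a contradiction. So $d^*=\limsup d(t)$ is finite.

If $d^*>0$, choose $\lambda>d^*$ with $\mu(\lambda)<d^*$. For large $t$ we have $d\le\lambda$. For $b\in V^0$, $\liminf d_b=0$, so \eqref{barrier} gives $d_b\le\mu(\lambda)$ for all large $t$. Hence $d^*\le\mu(\lambda)$, a contradiction. Thus $d_i\to0$ for all $i\in V^+$, and Theorem \ref{thmB}(2) is proved.

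\subsection{Exponential convergence}
Let $Z=\{u\in\R^N_{<0}:K(u)=\bar K\}$. If $r^\infty\in\R^N_{>0}$, then $v=0$ and the limit belongs to $Z$. If $Z\ne\emptyset$, then $u(t)$ is bounded by \eqref{contract}, so $r^\infty\in\R^N_{>0}$. It remains to prove the rate.

At a degenerate limit, $\cE$ need be neither $C^2$ nor strictly convex. The following estimate replaces the positivity of its Hessian.

\begin{proposition}\label{prop:growth}
Let $u^*\in Z$. Then $\cE(u)-\cE(u^*)\ge c\dist(u,Z)^2$ for $u$ near $u^*$.
\end{proposition}

\begin{proof}
We work in the coordinates $z$, which are locally bi-Lipschitz to $u$. Let $U$ be the set of vertices of the faces that are nondegenerate at $z^*$. For a face $T=\{abc\}$ that is degenerate at $z^*$ with middle vertex $b$, put $P_T(z)=z_b-\psi_T(z_a,z_c)$. Let $\cA$ be the set of these faces with $P_T(z^*)=0$. A point near $z^*$ that agrees with $z^*$ on $U$ and satisfies $P_T\le0$ for all $T\in\cA$ has the same angles as $z^*$. So it lies in $Z$. Put
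\[
\epsilon=\max\Big(0,\ \max_{i\in U}|z_i-z_i^*|,\ \max_{T\in\cA}P_T(z)\Big).
\]

We have $\cE(u)-\cE(u^*)=\sum_TD_T(u,u^*)$. For a face nondegenerate at $z^*$, Lemma \ref{lem:xu} gives $D_T\ge c|(z-z^*)|_T|^2$. For $T\in\cA$, Lemmas \ref{lem:breg} and \ref{lem:psi} give $D_T\ge c(P_T)_+^{3/2}$. So $\cE(u)-\cE(u^*)\ge c\epsilon^2$ near $z^*$. It suffices to find a point of $Z$ within distance $C\epsilon$ of $z$.

For $T\in\cA$ let $\ell_T$ be the differential of $P_T$ at $z^*$. By Lemma \ref{lem:psi},
\[
\ell_T(\xi)=\xi_b-p_T\xi_a-p_T'\xi_c,\qquad p_T,p_T'>0,\quad p_T+p_T'<1 .
\]
Consider the cone $\mathcal C=\{\xi:\xi|_U=0,\ \ell_T(\xi)\le0\text{ for all }T\in\cA\}$. Let $\cA_0$ consist of the faces in $\cA$ for which $\ell_T$ vanishes on $\mathcal C$. Choose $\xi^0\in\mathcal C$ with $\ell_T(\xi^0)<0$ for all $T\in\cA\setminus\cA_0$.

Apply Farkas' lemma to each $-\ell_T$ with $T\in\cA_0$, and add the results. This gives numbers $\nu_T\geq0$, positive on $\cA_0$, such that $\sum_{\cA}\nu_T\ell_T$ involves only coordinates in $U$. Evaluating at $\xi^0$ shows that $\nu_T=0$ outside $\cA_0$.

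Let $U'$ be the union of $U$ and the vertices of the faces in $\cA_0$. For $i\in U'\setminus U$, the coefficient of $\xi_i$ in $\sum\nu_T\ell_T$ vanishes. Hence $i$ is the middle vertex of some face in $\cA_0$. Looking at a vertex of $U'$ where $|\xi_i|$ is largest, and using $p_T+p'_T<1$, we obtain for all $\xi\in\R^N$
\begin{equation}\label{maxp}
\max_{U'}|\xi_i|\le C\Big(\max_U|\xi_i|+\max_{\cA_0}|\ell_T(\xi)|\Big).
\end{equation}
In particular, $\xi^0$ vanishes on $U'$.

Now let $\xi=z-z^*$ and $\eta=\max_{U'}|\xi_i|$. For $T\in\cA_0$, Taylor's formula gives $\ell_T(\xi)\le\epsilon+C\eta^2$. Also $|\sum\nu_T\ell_T(\xi)|\le C\epsilon$. Since $\nu_T>0$ on $\cA_0$, it follows that $|\ell_T(\xi)|\le C(\epsilon+\eta^2)$ for $T\in\cA_0$. By \eqref{maxp}, $\eta\le C\epsilon$ when $z$ is near $z^*$.

Let $z'$ equal $z^*$ on $U'$ and $z$ elsewhere. Then $|z'-z|\le C\epsilon$, and $P_T(z')\le C\epsilon$ for $T\in\cA$. Put $z''=z'+C_2\epsilon\xi^0$. This point agrees with $z^*$ on $U'$, so $P_T(z'')=0$ for $T\in\cA_0$. For $T\in\cA\setminus\cA_0$, the derivative of $P_T$ in the direction $\xi^0$ is at most $-c$ near $z^*$. So $P_T(z'')\le0$ if $C_2$ is a large enough constant and $z$ is close enough to $z^*$. Thus $z''\in Z$.
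\end{proof}

Let $u^*=\lim u(t)$ and $e(t)=\cE(u(t))-\cE(u^*)$. The set $Z$ is the set of minimizers of $\cE$, so convexity gives $e\le|X|\dist(u,Z)$. With Proposition \ref{prop:growth}, this yields $e'=-|X|^2\le-ce$ for large $t$. So $e$ and $\dist(u(t),Z)$ decay exponentially. By \eqref{contract}, $|u^*-\hat u|\le|u(t)-\hat u|$ for every $\hat u\in Z$. Hence $|u(t)-u^*|\le2\dist(u(t),Z)$. This completes the proof of Theorem \ref{thmB}.\qed

\section{Combinatorial obstructions and degenerate limits}\label{sec:deg}

\subsection{Proof of Theorem \ref{thmC}}
Let $n(A)$ be the number of faces meeting $A$. By \eqref{count},
\[
n(A)-2|A|=|Lk(A)|-2\chi(F_A).
\]
Both this quantity and $h$ are additive over the components of $F_A$.

\begin{lemma}\label{lem:comb}
If $\chi(M)<0$ and $F_A$ is nonempty and connected, then $\chi(F_A)\le1$ and $|Lk(A)|>2\chi(F_A)$.
\end{lemma}

\begin{proof}
The first claim is clear for $A=V$. Otherwise it follows from $H_2(F_A;\mathbb Z_2)=0$. If every face meets $A$, then $n(A)=2N-2\chi(M)>2|A|$, which is the second claim. If not, the mod $2$ sum of the faces meeting $A$ has nonzero boundary, namely $\sum_{(e,i)\in Lk(A)}e$. A nonzero mod $2$ cycle in a simple graph has at least three edges. So $|Lk(A)|\ge3>2\chi(F_A)$.
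\end{proof}

Theorems \ref{thmA}(2) and \ref{thmB}(3) give (4)$\Rightarrow$(2)$\Rightarrow$(1)$\Rightarrow$(3). Suppose $K(r)=0$. Then $0\in\mathcal P$, so $h\ge0$. If $h(A)=0$ for some $A\ne\emptyset$, then equality holds in \eqref{facebound} for every face. Each face meeting $A$ is therefore degenerate, and its angles at $A$ have sum $\phi_T(A)>0$. This sum must be $\pi$. Since $K(A)=0$, we get $n(A)=2|A|$, which contradicts Lemma \ref{lem:comb}. So (3) implies (4).

If $I>1/2$, then each term $\pi-\Lambda(I_e)$ exceeds $2\pi/3$. For connected $F_A$, Lemma \ref{lem:comb} gives $|Lk(A)|\ge3$ if $\chi(F_A)=1$, and $|Lk(A)|\ge1$ if $\chi(F_A)=0$. Hence (4) holds.\qed

\subsection{Two examples}
In both examples $\bar K=0$. We start from a closed hyperbolic surface with a simplicial geodesic triangulation.

\begin{example}[Degenerate limits]\label{ex1}
Take a face $\{abm\}$ with $l_{ab}=2d$. Replace it by the five faces $\{ajm\}$, $\{jbm\}$, $\{aij\}$, $\{ijb\}$, $\{aib\}$, where $i,j$ are new vertices. Give the first two faces the lengths obtained by placing $j$ at the midpoint of $ab$. Set $l_{ai}=l_{ij}=d/4$ and $l_{ib}=3d/2$. The last three faces then violate a triangle inequality strictly, with middle vertices $i,j,i$ respectively. All curvatures vanish.

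Give every vertex the same radius, less than half the shortest length, and define $I$ by the length formula. Then $I>1$. Small changes of $r_i$ change no angle, so there is a segment of zero curvature metrics. By rigidity there is none in $\Omega$, and the convergence theorem of \cite{GJ2} does not apply. By Theorem \ref{thmC}, every solution converges exponentially fast. The limit is degenerate and depends on the initial value.
\end{example}

\begin{example}[Slightly negative inversive distance]\label{ex2}
Let $0<\epsilon\le1/2$. Inside one face, place an equilateral triangle $abc$ with center $i$ and small circumradius $\rho$. Join $i$ to $a,b,c$, and triangulate the surrounding annulus geodesically without further vertices. Choose $R$ such that
\[
(1-\epsilon^2)\sinh^2R<\sinh^2\rho<\sinh^2R .
\]
Set $r_a=r_b=r_c=R$ and $I_{ia}=I_{ib}=I_{ic}=-\epsilon$. Give the old vertices small radii, and define $I$ on all remaining edges by the length formula. Then
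\[
I_{ab}=I_{bc}=I_{ac}=\frac{3\sinh^2\rho}{2\sinh^2R}-1\in\Big(0,\frac12\Big),
\]
and $I>1$ on the edges with an old endpoint. The equation
\[
\cosh R\cosh r_i-\epsilon\sinh R\sinh r_i=\cosh\rho
\]
has two positive roots. Indeed, its left side equals $\cosh R$ at $r_i=0$, has minimum $(\cosh^2R-\epsilon^2\sinh^2R)^{1/2}<\cosh\rho$, and tends to infinity. So there are two zero curvature metrics in $\Omega$.

On the other hand, $h(\{i\})=\pi-3\Lambda(I_{ab})<0$. Keep the other radii and make $r_i$ very small. The resulting metric lies in $\Omega$, because $|I_{ab}|<1$. By \eqref{escape}, the solutions starting there have $v\ne0$. Thus for $I\geq-\epsilon$, a zero curvature metric in $\Omega$ need not be unique and need not attract the flow. The conclusion of Theorem \ref{thmB}(3) therefore fails without \eqref{SC}.
\end{example}

\subsection{Proof of Theorem \ref{thmD}}
In the coordinates $z\in\R^N_{<0}$, the set $\Omega$ is defined by the inequalities $z_b>\psi_T(z_a,z_c)$, one for each face and each of its edges $ac$ with $I_{ac}>1$. By Lemma \ref{lem:face}(2), there is $\delta>0$ such that each of these holds whenever $z_b\ge-\delta$. In particular, $[-\delta,0)^N\subset\Omega$. For $z\in\Omega$ and $\tau\in[0,1]$ put
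\[
z_i^\tau=z_i+\min\big(s,(-\delta-z_i)_+\big),\qquad s=\tau\|z\|_\infty .
\]
If $z_b^\tau\ge-\delta$, then the inequalities at $b$ hold for $z^\tau$. Otherwise $z_b^\tau=z_b+s$, and Lemma \ref{lem:psi} gives
\[
\psi_T(z_a^\tau,z_c^\tau)\le\psi_T(z_a,z_c)+s<z_b^\tau .
\]
So $z^\tau\in\Omega$. This is a deformation retraction of $\Omega$ onto the convex set $[-\delta,0)^N$.\qed

\section{Some questions}\label{sec:q}

\subsection{The exceptional hyperplanes}
One case of the convergence of the radii is not settled here: \eqref{SC} fails and $h(A)=h(S)$ for some $A\supsetneq S$. Theorem \ref{thmA} still gives the convergence of the curvature and of $u(t)/t$. Does $r(t)$ converge in $[0,\infty)^N$ in this case too?

\subsection{Nondegenerate limits}
Condition (4) of Theorem \ref{thmC} depends only on $\min(I,1)$. By Example \ref{ex1}, it cannot decide whether the limit lies in $\Omega$. Which conditions on the inversive distances greater than $1$ decide this?

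\end{document}
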